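\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sym}{\mathrm{Sym}_2}
\newcommand{\MLD}{\operatorname{MLD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\title[Universality for Gaussian models with rational MLE]{Universality and undecidability for Gaussian models with rational maximum likelihood estimator}
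\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussian models with rational maximum likelihood estimator (MLE) correspond to solutions of the homaloidal PDE $\Phi=F(-\nabla\log\Phi)$. Am\'endola, Gustafsson, Kohn, Marigliano and Seigal asked for a parametrization of all solutions, in analogy with Huh's Horn uniformization of discrete models. We give one when $F$ is a product of linear forms, and we prove that no effective one exists in general. The rational points of any affine variety over $\RR(x)$ occur as the nontrivial real solutions for an explicit $F$, so the existence of such a solution is undecidable. Over $\CC$, the largest dimension of a solution is not computable, even if all factors of $F$ have degree at most two. We also prove a universality theorem for statistical models: the linear concentration models with a given rational likelihood function can form an arbitrary real projective algebraic set.
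\end{abstract}

\maketitle

{\footnotesize\textbf{Keywords:} maximum likelihood degree, homaloidal PDE, Horn uniformization, undecidability}

\section{Introduction}

The \emph{maximum likelihood degree} (ML degree) counts the complex solutions to the likelihood equations of a model for general data. It equals one exactly when the maximum likelihood estimator (MLE) is a rational map.

Huh classified the discrete varieties of ML degree one in two steps \cite{Huh}. He first turned the problem into a system of differential equations. He then solved the system: the estimator is a Horn uniformization, a product of powers of linear forms given by an integer matrix. Duarte, Marigliano and Sturmfels determined which of these solutions are statistical models \cite{DMS}.

Am\'endola, Gustafsson, Kohn, Marigliano and Seigal carried out the first step for Gaussian models \cite{AGKMS}. Their \emph{homaloidal PDE} depends on a homogeneous polynomial $F$, which plays the role of the determinant on a linear space of symmetric matrices. They solved it for linear $F$ and posed the parametrization of all solutions as an open problem.

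This article gives a negative answer to the effective form of that problem and locates where the obstruction begins. If all factors of $F$ are linear, there is an explicit parametrization of Horn type (Theorem~\ref{thm:linear}). Once quadratic factors are allowed, no algorithm can find even the dimensions of the solutions (Theorem~\ref{thm:quadrics}). Our main result is that the PDE encodes every Diophantine problem over a rational function field (Theorem~\ref{thm:universal}). In particular, it is undecidable whether a linear space of symmetric matrices contains a real variety of ML degree one other than a point (Corollary~\ref{cor:matrices}). The passage from solutions to statistical models is universal as well. The models belonging to one solution can form any real projective algebraic set, and it is undecidable whether there is such a model at all (Theorem~\ref{thm:statistical} and Corollary~\ref{cor:statistical}).

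{\bf Other related work.}
Gustafsson classified the curves of Gaussian ML degree one \cite{Gus}. Linear spaces of ML degree one correspond to homaloidal polynomials \cite{Dol,EKP,CRS}. Statistical examples come from chordal graphs \cite{SU,CMS}. Our main tool is the dependence of the MLE on the exponents of the factors of $F$. That the ML degree of a linear space does not depend on these exponents is due to Dimca and Papadima \cite{DP}; see also \cite{FP}, and \cite{DRGS} for Euler characteristic formulas. Theorem~\ref{thm:horn} is an analogue of Sato's structure theorem for $a$-functions \cite{Sato} and of the mixed Ore--Sato theorem \cite{CFFL}. Its proof adapts the residue argument behind Horn uniformization \cite{Kap,Huh}. The undecidable problems that we start from are those of Denef \cite{Den}, Kim and Roush \cite{KR}, and Slofstra \cite{Slo}.

\medskip

We now fix notation. Let $\LL$ be a finite-dimensional complex vector space and $F$ a form of degree $d>0$ on $\LL$. Varieties $X\subseteq\PP(\LL)$ are irreducible, and $C_X$ is the affine cone over $X$. The ML degree $\MLD_F(X)$ is the number of critical points of $\log F-u$ on $C_X^{\rm sm}\setminus V(F)$ for general $u\in\LL^*$. The usual Gaussian ML degree is the case $\LL\subseteq\Sym(\CC^m)$ and $F=\det$. The homaloidal PDE is
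\begin{equation}\label{pde}
\Phi=F\circ(-\nabla\log\Phi),
\end{equation}
where the unknown $\Phi$ is a nonzero homogeneous rational function on $\LL^*$. By \cite[Theorem 3.5]{AGKMS}, its solutions are in bijection with the varieties $X$ such that $\MLD_F(X)=1$. Under this bijection $-\nabla\log\Phi$ is the MLE, and it maps $\LL^*$ dominantly to $C_X$.

The \emph{dimension} of a solution is the dimension of $X$. Each point $[p]\notin V(F)$ gives a solution $F(p)\,(d/u(p))^d$ of dimension zero. We call these solutions \emph{trivial}. If $F$ has real coefficients, a solution is \emph{real} when it has real coefficients too. Equivalently, $X$ is defined over $\RR$.

Section~\ref{sec:exponents} shows that the ML degree is independent of the exponents in $F$, and Section~\ref{sec:horn} describes how a rational MLE depends on them. We solve the PDE for products of linear forms in Section~\ref{sec:linear}. We prove universality and undecidability in Section~\ref{sec:universal}, and turn to statistical models in Section~\ref{sec:statistical}.

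\section{Varying the exponents}\label{sec:exponents}

Write $F=F_1^{a_1}\cdots F_r^{a_r}$, where the $F_i$ are pairwise non-proportional irreducible forms of degrees $d_i$ and the $a_i$ are positive integers. Fix a variety $X\not\subseteq V(F)$ and put $U=C_X^{\rm sm}\setminus V(F)$. For $s\in\CC^r$ we consider the critical points on $U$ of
\[
\ell_{s,u}=\sum_{i=1}^r s_i\log F_i-u .
\]
The choice $s=a$ gives the log-likelihood.

For fixed $s$, the pairs $(p,u)$ with $p$ critical form a translate of the conormal bundle of $U$. This is a smooth irreducible variety of dimension $\dim\LL$. Hence, for general $u$, the critical points are nondegenerate and avoid any prescribed proper closed subset of $C_X$. Let $D$ be their number when both $s$ and $u$ are general.

Suppose that $p$ is a critical point of $\ell_{s,u}$, where $p,s,u$ have coordinates in a field with a $\CC$-linear derivation $\partial$. Both $\partial p$ and $p$ are tangent to $C_X$ at $p$. Therefore
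\begin{equation}\label{eq:tangent}
\sum_i s_i\,\partial\log F_i(p)=u(\partial p)
\qquad\text{and}\qquad
\sum_i s_id_i=u(p).
\end{equation}
If the coordinates of $u$ are indeterminates and $s$ does not depend on them, then differentiating the second identity and using the first gives
\begin{equation}\label{eq:envelope}
p=-\sum_i s_i\nabla_u\log F_i(p).
\end{equation}
Here and below, $\nabla_u$ is the gradient in the variables $u$.

\begin{proposition}\label{prop:exponents}
We have $\MLD_F(X)=D$. In particular, $\MLD_F(X)$ depends only on $X$ and the set $V(F)$.
\end{proposition}

\begin{proof}
Nondegenerate critical points persist under small changes of $(s,u)$. This gives $\MLD_F(X)\le D$.

For the other inequality, take $s=a+\varepsilon b$ with $b\in\CC^r$ general. Let $\mathbb K$ be the algebraic closure of $\CC(u)$. The function $\ell_{s,u}$ has $D$ distinct critical points over the field of Puiseux series in $\varepsilon$ with coefficients in $\mathbb K$. Let $p$ be one of them.

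The logarithmic derivative of a Puiseux series with respect to a coordinate of $u$ has nonnegative order in $\varepsilon$. By \eqref{eq:envelope}, the coordinates of $p$ have nonnegative order. Let $p_0$ be the constant term of $p$. Now apply \eqref{eq:tangent} with $\partial=\partial/\partial\varepsilon$ and compare the coefficients of $\varepsilon^{-1}$. We get
\[
\sum_i a_i\ord F_i(p)=0 .
\]
All orders are nonnegative and all $a_i$ are positive, so $F(p_0)\neq0$.

Let $\nu_0=u-(\nabla\log F)(p_0)$. Then $(p_0,\nu_0)$ is a $\mathbb K$-point of the conormal variety of $C_X$, which is irreducible of dimension $\dim\LL$. Its coordinates generate a field containing $\CC(u)$, so it is a generic point of that variety. Hence $p_0$ is a smooth point of $C_X$ and a critical point of $\ell_{a,u}$. As $p_0$ is nondegenerate, Hensel's lemma shows that it is the constant term of only one of the $D$ points. Thus $D\le\MLD_F(X)$.
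\end{proof}

\section{A Horn uniformization in the exponents}\label{sec:horn}

In this section we show that a rational MLE is linear in the exponents. The exponents then separate from the data, and their contribution is a Horn uniformization.

\begin{theorem}\label{thm:horn}
Suppose that $\MLD_F(X)=1$. Then there are homogeneous rational functions $\varphi_1,\dots,\varphi_r$ on $\LL^*$ and a nonnegative integer matrix $(h_{ki})$, with nonzero rows and column sums $d_1,\dots,d_r$, such that the maps
\[
\Psi_s=-\sum_{i=1}^r s_i\nabla\log\varphi_i,\qquad s\in\CC^r,
\]
have the following properties.
\begin{enumerate}
\item[(a)] Each $\Psi_s$ takes values in $C_X$, and $\Psi_a$ is the MLE.
\item[(b)] $F_i\circ\Psi_s=c_i(s)\,\varphi_i$, where $c_i(s)=\prod_k\bigl(\sum_j h_{kj}s_j\bigr)^{h_{ki}}$.
\item[(c)] $\partial\log c_i/\partial s_j=\partial\log c_j/\partial s_i$ for all $i,j$.
\end{enumerate}
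\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exponents}, the function $\ell_{s,u}$ has one critical point $\Psi(u,s)$ for general $(u,s)$. The map $\Psi$ is rational, and by uniqueness it is homogeneous of degree $-1$ in $u$. Put $\Phi_i=F_i\circ\Psi$ and $\partial_j=\partial/\partial s_j$. From \eqref{eq:tangent} we get $\sum_i s_i\partial_j\log\Phi_i=u(\partial_j\Psi)=d_j$. Together with \eqref{eq:envelope}, this shows that the locally defined function $h=\sum_i s_i(\log\Phi_i-d_i)$ has $\partial_jh=\log\Phi_j$ and $\nabla_uh=-\Psi$. Equality of mixed derivatives gives
\begin{equation}\label{eq:mixed}
\partial_j\log\Phi_i=\partial_i\log\Phi_j
\qquad\text{and}\qquad
\nabla_u\log\Phi_j=-\partial_j\Psi .
\end{equation}

Let $P(u,s)$ be an irreducible polynomial that involves $s$, and suppose that the orders $e_i$ of the $\Phi_i$ along $P$ are not all zero. By the first identity in \eqref{eq:mixed}, $P$ divides $e_i\partial_jP-e_j\partial_iP$. This polynomial has smaller degree than $P$, so it vanishes. Hence $P$ depends on $s$ only through $\sum_ie_is_i$.

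Choose $j$ with $e_j\ne0$, so that $\partial_jP\neq0$. Along $P$, a coordinate of $\partial_j\Psi$ has either no pole or a pole of order at least two. If $P$ involved $u$, some coordinate of $\nabla_u\log\Phi_j$ would have a simple pole along $P$, contradicting \eqref{eq:mixed}. So $P$ does not involve $u$. Being irreducible, it equals $\sum_ie_is_i+\gamma$ up to a scalar, for some $\gamma\in\CC$.

It follows that $\Phi_i=c_i(s)\varphi_i(u)$, where $c_i$ is the product of the factors $(\sum_je_js_j+\gamma)^{e_i}$. Now \eqref{eq:envelope} reads $\Psi(u,s)=\Psi_s(u)$. This is linear in $s$, so $c_i$ is a homogeneous polynomial of degree $d_i$. Thus $\gamma=0$ and $e_i\geq 0$ for each factor, and we take the vectors $e$ as the rows of $(h_{ki})$. This proves (b), and (c) follows from \eqref{eq:mixed}.

The cone $C_X$ is closed, so it contains $\Psi_s(u)$ for every $s$. For general $u$, the critical point of $\ell_{a,u}$ is nondegenerate. It is therefore the limit of $\Psi_s(u)$ as $s\to a$, which proves (a).
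\end{proof}

Additive relations among the factors of $F$ now have strong geometric consequences. Write $\iota=\sqrt{-1}$.

\begin{definition}
A rational function $\eta$ on $\PP(\LL)$ is an \emph{$F$-pencil} if both $\eta-\iota$ and $\eta+\iota$ are nonzero scalar multiples of Laurent monomials in $F_1,\dots,F_r$.
\end{definition}

For instance, a quotient $G/H$ of forms of the same degree is an $F$-pencil whenever $H(G^2+H^2)$ divides a power of $F$.

\begin{corollary}\label{cor:flat}
Suppose that $\MLD_F(X)=1$. Let $\eta=(\eta_1,\dots,\eta_l)$ be a tuple of $F$-pencils and let $j=\dim\eta(X)$. Then a general point of $C_X$ lies on a $j$-dimensional affine subspace of $\LL$ that is contained in $C_X$ and on which all $F_i$, and hence all $\eta_\nu$, are constant.
\end{corollary}

\begin{proof}
We may discard the $\eta_\nu$ that are constant on $X$. For any other $\eta_\nu$, write $\eta_\nu-\iota=\gamma\prod F_i^{\sigma_i}$ and $\eta_\nu+\iota=\gamma'\prod F_i^{\tau_i}$. In multi-index notation, Theorem~\ref{thm:horn}(b) gives
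\[
\gamma'c^\tau(s)\,\varphi^\tau-\gamma\, c^\sigma(s)\,\varphi^\sigma=2\iota .
\]
The function $\varphi^\sigma$ is nonconstant because $\Psi_a$ is dominant. By the displayed identity, $\varphi^\sigma$ and $\varphi^\tau$ are then linearly independent over $\CC$. Their coefficients in the identity are thus unique, so $c^\sigma$ does not depend on $s$. By Theorem~\ref{thm:horn}(c), the derivative of $\log c_i$ in the direction $\sigma$ is $\partial_i\log c^\sigma=0$.

Call this exponent vector $\sigma^{(\nu)}$, and let $s$ range over $a+\operatorname{Span}(\sigma^{(1)},\dots,\sigma^{(l)})$. All $c_i(s)$ stay constant, and hence so do all $F_i(\Psi_s(u))$. The points $\Psi_s(u)\in C_X$ fill an affine space through $\Psi_a(u)$, whose directions are spanned by the vectors
\[
\nabla\log\varphi^{\sigma^{(\nu)}}=\frac{\nabla(\eta_\nu\circ\Psi_a)}{\eta_\nu\circ\Psi_a-\iota}.
\]
Since $\Psi_a$ is dominant, these span a space of dimension $j$ for general $u$.
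\end{proof}

\section{Products of linear forms}\label{sec:linear}

When all factors of $F$ are linear, Theorem~\ref{thm:horn} determines the dependence on the data as well. For $\ell_i\in\LL^*$, let $D_i$ be the derivative on $\LL^*$ in the direction $\ell_i$. Thus $D_ig=\ell_i(\nabla g)$.

\begin{theorem}\label{thm:linear}
Let $F=\ell_1^{a_1}\cdots\ell_r^{a_r}$, with pairwise non-proportional linear forms $\ell_i$. The solutions to the homaloidal PDE are exactly the functions
\[
\Phi=\prod_B\ \prod_{i\in B}\Bigl(\frac{a_B\,D_ig_B}{g_B}\Bigr)^{a_i},
\qquad a_B=\sum_{i\in B}a_i .
\]
Here $B$ runs over the blocks of a partition of $\{1,\dots,r\}$, and $g_B$ is a form on $\LL^*$ such that $D_iD_jg_B=0$ for all $i,j$, and $D_ig_B\neq0$ if and only if $i\in B$.
\end{theorem}

\begin{proof}
Such a function has $-D_i\log\Phi=a_BD_ig_B/g_B$ for $i\in B$, so it solves \eqref{pde}.

Conversely, apply Theorem~\ref{thm:horn} to a solution. All columns of $(h_{ki})$ sum to one. So the rows are the indicator vectors of the blocks of a partition, and $c_i(s)=\sum_{j\in B}s_j$ for $i\in B$. Comparing the coefficients of $s_j$ in $\ell_i\circ\Psi_s=c_i(s)\varphi_i$ gives
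\[
-D_i\log\varphi_j=
\begin{cases}\varphi_i&\text{if $i$ and $j$ lie in the same block,}\\0&\text{otherwise.}\end{cases}
\]
In particular, every $D_l$ annihilates $\varphi_i/\varphi_j$ when $i$ and $j$ lie in the same block.

Fix $j\in B$ and put $\lambda=1/\varphi_j$. Then $D_i\lambda$ equals $\varphi_i/\varphi_j$ for $i\in B$ and vanishes otherwise. Hence $D_lD_i\lambda=0$ for all $l,i$, so $\lambda$ is affine-linear along $\operatorname{Span}(\ell_1,\dots,\ell_r)$. In lowest terms it is a quotient $g_B/f$ of forms with $D_if=0$ for all $i$. Thus $g_B$ is as required, and $\varphi_i=D_i\lambda/\lambda=D_ig_B/g_B$ for $i\in B$. The formula follows from $\Phi=F\circ\Psi_a=\prod_i(c_i(a)\varphi_i)^{a_i}$.
\end{proof}

The case $F=\ell_1$ is the description in \cite[Theorem 6.2]{AGKMS}. The conditions on $g_B$ define an open subset of a linear space in each degree, so the theorem is a free parametrization.

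\begin{example}
Let $F=x_1x_2(x_1+x_2)$ on $\CC^4$. The partition with one block and the form $g=u_1u_3+u_2u_4$ give the solution
\[
\Phi=\frac{27\,u_3u_4(u_3+u_4)}{(u_1u_3+u_2u_4)^3}.
\]
\end{example}

\section{Universality and undecidability}\label{sec:universal}

\subsection{Rational points as solutions}

Let $x=(x_1,\dots,x_k)$ with $k\geq1$, and let $z=(z_0,\dots,z_n)$. Fix nonzero polynomials $P_1,\dots,P_l\in\RR[x,z]$. We view them as equations for unknown rational functions $z$ of $x$, and set
\[
W=\{\zeta\in\CC(x)^{n+1}\mid P_c(x,\zeta)=0\text{ for all }c,\ \ \zeta_b\neq\pm\iota\text{ for all }b\}.
\]
The inequalities hold automatically for solutions in $\RR(x)$.

Let $\LL$ have the coordinates $t,x_1,\dots,x_k,z_1,\dots,z_n,y_0,\dots,y_k$. On the affine chart $t=1$ of $\PP(\LL)$ we put $y=(y_1,\dots,y_k)$ and \emph{define}
\[
z_0=y_0-x_1y_1-\dots-x_ky_k .
\]
Then $(x,z,y)$ is a global system of coordinates on the chart. Let $F$ be $t$ times the homogenization, in the linear coordinates of $\LL$, of
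\begin{equation}\label{eq:F}
\prod_{i=1}^k(1+x_i^2)\ \prod_{b=0}^n(1+z_b^2)\ \prod_{c=1}^l\bigl(1+y_1^2P_c(x,z)^2\bigr).
\end{equation}
Let $d=\deg F$, and let $f(x,z)$ be the product of the first two groups of factors in \eqref{eq:F}. On the chart, a linear form $u\in\LL^*$ reads
\[
\lambda_u(x,z)+y\cdot(v_0x+v),\qquad
\lambda_u(x,z)=u_t+\sum_{i=1}^k u_{x_i}x_i+\sum_{b=1}^nu_{z_b}z_b+v_0z_0,
\]
where $v_0$ and $v=(v_1,\dots,v_k)$ are the coefficients of $y_0$ and $y$ in $u$.

\begin{theorem}\label{thm:universal}
Consider the homaloidal PDE for this form $F$.
\begin{enumerate}
\item[(a)] Every solution has dimension at most $2k$.
\item[(b)] The solutions of dimension $2k$ are in bijection with $W$. The point $\zeta\in W$ corresponds to
\[
\Phi_\zeta(u)=\frac{d^{\,d}\,f(\xi,\zeta(\xi))}{\lambda_u(\xi,\zeta(\xi))^d},
\qquad\text{where }\xi=-v/v_0 .
\]
\item[(c)] If $k=1$, every nontrivial solution has dimension two. The nontrivial real solutions are in bijection with the solutions of $P_1=\dots=P_l=0$ in $\RR(x)^{n+1}$.
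\end{enumerate}
\end{theorem}

\begin{proof}
Let $\MLD_F(X)=1$. Since $t$ divides $F$, the variety $X$ meets the chart $t=1$, and we work there. Let $Z$ be the closure of the projection of $X$ to the coordinates $(x,z)$. The functions $x_i$, $z_b$ and $y_1P_c$ are $F$-pencils. Let $\eta$ be the tuple of all of them, and let $j=\dim\eta(X)$.

By Corollary~\ref{cor:flat}, a general point of $X$ lies on a $j$-dimensional affine space $A\subseteq X$ on which $\eta$ is constant. In particular $A$ lies in a fiber of $X\to Z$, and these fibers lie in $\CC^k$. Hence
\begin{equation}\label{eq:dims}
\dim Z\le j\le\dim X-\dim Z\le k .
\end{equation}
This proves (a).

If $\dim X=2k$, then equality holds throughout \eqref{eq:dims}. So $X$ is the closure of $Z\times\CC^k$, and $A$ is a whole fiber. The function $y_1P_c$ is constant on $A$, so every $P_c$ vanishes on $Z$.

Now let $Z$ be any irreducible $k$-dimensional variety on which all $P_c$ vanish and $f$ does not vanish identically. We compute the ML degree of the closure of $Z\times\CC^k$. At the point of its cone that lies over $(x,z,y)$ and has first coordinate $t$, the log-likelihood is
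\[
d\log t+\log f(x,z)-t\bigl(\lambda_u(x,z)+y\cdot(v_0x+v)\bigr).
\]
The derivatives in $y$ vanish if and only if $x=\xi$, and $\xi$ is a general point of $\CC^k$. So there is no critical point unless the projection $Z\to\CC^k$ to $x$ is dominant. If it is dominant, then $x$ is a system of local coordinates on $Z$ at each point over $\xi$. The remaining equations at such a point are
\[
t=d/\lambda_u\qquad\text{and}\qquad tv_0\,y=\nabla_x\log f-t\,\nabla_x\lambda_u .
\]
They have exactly one solution $(t,y)$. Thus the ML degree is the degree of $Z\to\CC^k$. It is one exactly when $Z$ is the closure of the graph of some $\zeta\in W$. The value $t^df$ of $F$ at the critical point is then $\Phi_\zeta(u)$. This proves (b).

For (c), suppose that $k=1$ and $\dim X=1$. By \eqref{eq:dims}, $Z$ is a point, so $X$ is a line with coordinate $y_1$. We have $j=0$, because $j=1$ would make $\eta$ constant on this line. So $F$ restricts to a multiple of $t^d$ on $C_X$, and the derivative of the log-likelihood in $y_1$ is $-t(v_0x_1+v_1)$. This never vanishes for general $u$, a contradiction. Finally, the complex conjugate of $\Phi_\zeta$ is $\Phi_{\bar\zeta}$. Since $\zeta\mapsto\Phi_\zeta$ is injective, $\Phi_\zeta$ is real if and only if $\zeta$ is real.
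\end{proof}

\begin{example}
Let $k=n=l=1$. For $P_1=z_0^2-x$, all solutions to the PDE are trivial. For $P_1=z_0^3+z_1^3-1$, every $\zeta\in W$ is constant, because the Fermat cubic has genus one. The nontrivial solutions then form an open subset of an elliptic curve. In contrast with Theorem~\ref{thm:linear}, they have no rational parametrization.
\end{example}

\subsection{Undecidability}

We use two negative answers to Hilbert's tenth problem.

\begin{theorem}[Denef \cite{Den}; Kim and Roush \cite{KR}]\label{thm:h10}
No algorithm decides whether a finite system of polynomial equations with coefficients in $\ZZ[x]$ has a solution in $\RR(x)$. The same holds for coefficients in $\ZZ[x_1,x_2]$ and solutions in $\CC(x_1,x_2)$.
\end{theorem}

Replacing each unknown $z_b$ by $z_b-z'$, where $z'$ is a new unknown, does not affect solvability. We may therefore assume that a solvable system has a solution in which no unknown equals $\pm\iota$.

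\begin{corollary}\label{cor:undecidable}
No algorithm decides, for a form $F$ with integer coefficients, whether the homaloidal PDE has a nontrivial real solution. The same holds for the existence of a complex solution of dimension at least four. In neither case is there a bound, computable from $F$, on the degrees of the numerator and denominator of the simplest such solution.
\end{corollary}

\begin{proof}
The first two claims follow from Theorems~\ref{thm:universal} and~\ref{thm:h10}, with $k=1$ and $k=2$. For bounded degrees, the PDE and the condition on the rank of the Jacobian of $\nabla\log\Phi$ are first-order conditions on the coefficients of $\Phi$. A computable bound would thus give an algorithm, by quantifier elimination.
\end{proof}

We restate this for the usual Gaussian ML degree.

\begin{corollary}\label{cor:matrices}
Let the input be a linear space $L\subseteq\Sym(\CC^m)$ spanned by given rational matrices. No algorithm decides whether $\PP(L)$ contains a variety of Gaussian ML degree one that has positive dimension and is defined over $\RR$. The same holds for complex varieties of dimension at least four.
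\end{corollary}

\begin{proof}
Let $F$ be as in Theorem~\ref{thm:universal}, with integer coefficients. Valiant's construction \cite{Val} writes \eqref{eq:F} as the determinant of a matrix of rational affine-linear forms. Homogenize this matrix and add a diagonal entry $t$. We obtain a matrix $A$ of linear forms with $\det A=t^eF$ for some $e\ge0$. The symmetric matrix
\[
K=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}
\]
has $V(\det K)=V(F)$.

The linear map $K$ is injective. Indeed, translation by a vector in its kernel fixes each factor of $F$. The linear factors show that the $t$-, $x$- and $z$-coordinates of this vector vanish. The factor $ty_0-x\cdot y+\iota t^2$ shows the same for $y_0,\dots,y_k$.

Put $L=K(\LL)$. By Proposition~\ref{prop:exponents}, the Gaussian ML degree of $K(X)$ equals $\MLD_F(X)$ for every $X\subseteq\PP(\LL)$. Now apply Theorems~\ref{thm:universal} and~\ref{thm:h10}.
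\end{proof}

\subsection{Products of quadrics}

A variant of the construction shows that the hypothesis of Theorem~\ref{thm:linear} cannot be relaxed by one degree.

\begin{theorem}\label{thm:quadrics}
Let the input be a form $F$ with integer coefficients whose irreducible factors over $\CC$ have degree at most two. No algorithm decides whether the homaloidal PDE has a solution of dimension at least five.
\end{theorem}

\begin{proof}
Take a system of equations with coefficients in $\ZZ[w_1,w_2]$, to be solved in $\CC(w_1,w_2)$. After adding unknowns, we may assume that all equations have degree at most two in $w=(w_1,\dots,w_n)$, where $w_3,\dots,w_n$ are the unknowns. The substitution after Theorem~\ref{thm:h10} preserves this property, and we apply it. Homogenize the equations to nonzero quadratic forms $P_c(z_0,\dots,z_n)$, with $w_b=z_b/z_0$.

Let $\LL$ have the coordinates $t,z_0,\dots,z_n,y_0,y_1,y_2$. Put $H=y_0z_0-y_1z_1-y_2z_2$ and
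\[
F=t\,z_0\,(H^2+t^2z_0^2)\prod_{b=1}^n(z_b^2+z_0^2)\prod_c(P_c^2+t^4).
\]
This form has only linear and quadratic factors. The functions $w_b$, $P_c/t^2$ and $\theta=H/(tz_0)$ are $F$-pencils. Let $\eta$ be the tuple of all of them. On the open set $tz_0\ne0$ of $\LL$ we use the coordinates $(w,\theta,t,z_0,y_1,y_2)$.

Let $\MLD_F(X)=1$, and let $Z$ be the closure of the projection of $C_X$ to $(w,\theta)$. On the affine spaces of Corollary~\ref{cor:flat}, only $y_1$ and $y_2$ can vary. So $\dim Z\le\dim\eta(X)\le2$, and $\dim X\le\dim Z+3\le5$. If $\dim X=5$, then $Z$ is a surface and $C_X$ is the closure of its full preimage. Moreover, each $P_c(1,w)$ vanishes on $Z$. Otherwise the function $P_c/t^2=(z_0/t)^2P_c(1,w)$ would make $\dim\eta(X)\geq3$.

Conversely, take a surface $Z$ on which all $P_c(1,w)$ vanish and $f=(1+\theta^2)\prod_b(1+w_b^2)$ does not vanish identically. On its preimage we have $F=t^\alpha z_0^\beta f$ with $\alpha,\beta>0$. The log-likelihood is
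\[
\alpha\log t+\beta\log z_0+\log f-t(u_t+v_0\theta)-z_0\,u_z(1,w)-\sum_{i=1}^2y_i(v_0w_i+v_i),
\]
where $u_z$ is the part of $u$ that involves $z$. The derivatives in $y_1,y_2$ fix $(w_1,w_2)$ to be a general point. For each point of $Z$ over it, the derivatives in $t$ and $z_0$ determine $t$ and $z_0$, and those along $Z$ determine $y_1$ and $y_2$. So the ML degree is the degree of the projection of $Z$ to $(w_1,w_2)$.

Hence a solution of dimension five makes $Z$ the graph of a solution to our system, together with a rational function $\theta$. If the system is solvable, we obtain such a graph by taking $\theta=0$. Theorem~\ref{thm:h10} finishes the proof.
\end{proof}

\section{Statistical models}\label{sec:statistical}

The varieties of Section~\ref{sec:universal} are algebraic models, with no positivity imposed. We now fix a solution $\Phi$ and ask which statistical models have it as their likelihood function. We take $X=\PP(\LL)$, so that $F$ is homaloidal. The question is then one about definite determinantal representations, see \cite[Remark 2.8]{AGKMS}.

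\begin{definition}
Let $F$ be a real homaloidal form and $e$ a real point with $F(e)=1$. A \emph{realization} of $F$ of multiplicity $N$ is a real linear map $K$ from $\LL$ to a space of symmetric matrices such that $K(e)=I$ and $\det K=F^N$. Two realizations are \emph{equivalent} if they are orthogonally conjugate.
\end{definition}

A realization parametrizes a linear concentration model with rational MLE. Let $\Phi$ be the solution to \eqref{pde} that belongs to $\PP(\LL)$. The determinant of the MLE of the model is a constant multiple of $\Phi^N$, evaluated at the sufficient statistic $\tr(SK(\cdot))$. The normalization $K(e)=I$ can be achieved by a congruence whenever $K(e)$ is positive definite.

Netzer and Thom related definite determinantal representations to representations of generalized Clifford algebras \cite{NT}. We show that any system of affine relations among symmetric involutions arises from a homaloidal form.

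Let $\mathcal A=A_0+\operatorname{Span}(A_1,\dots,A_n)$ be an affine subspace of $\Sym(\RR^p)$ of dimension $n\ge1$. For $T\in\Sym(\RR^N)^n$ put
\[
A(T)=A_0\otimes I_N+\sum_{i=1}^nA_i\otimes T_i,
\qquad
R_N(\mathcal A)=\{T\mid A(T)^2=I\}.
\]

\begin{theorem}\label{thm:statistical}
Suppose that $\mathcal A$ contains a matrix with all eigenvalues in $[-1,1]$. Then there is a homaloidal form $F$, hyperbolic with respect to a point $e$, such that for every $N$ the space of equivalence classes of realizations of multiplicity $N$ is homeomorphic to $R_N(\mathcal A)/O(N)$. If $\mathcal A$ is rational, then $F$ has rational coefficients and is computable from $\mathcal A$.
\end{theorem}

\subsection{A normal form}

Let $Q:\RR^q\to\Sym(\RR^q)$ be a homogeneous quadratic map. Assume that $Q(y)$ is nonzero, positive semidefinite and of rank at most $\rho$ for all $y\ne0$. On $\RR\oplus\RR^q\oplus\Sym(\RR^q)$ define
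\begin{equation}\label{eq:siegel}
F(t,y,M)=t^\rho\det\bigl(M-Q(y)/t\bigr),\qquad e=(1,0,I).
\end{equation}
This is a polynomial because of the rank bound. Block matrices like those in the next lemma are familiar from the work of Ishi \cite{Ishi}.

\begin{lemma}\label{lem:normal}
The form \eqref{eq:siegel} is homaloidal. Up to equivalence, its realizations of multiplicity $N$ are the maps
\[
K(t,y,M)=\begin{pmatrix}tI_{\rho N}&B(y)\\B(y)^\top&M\otimes I_N\end{pmatrix},
\]
where $B$ is linear and $B(y)^\top B(y)=Q(y)\otimes I_N$. Two such maps are equivalent if and only if $B'=O_1B\,(I_q\otimes O_2)$ for orthogonal matrices $O_1,O_2$.
\end{lemma}

\begin{proof}
Substitute $y=tv$ and $M=M'+tQ(v)$. For data $(\tau,\nu,S)$ the log-likelihood becomes
\[
\log\det M'-\tr(SM')+\rho\log t-t\bigl(\tau+\nu(v)+\tr(SQ(v))\bigr).
\]
The quadratic form $\tr(SQ(v))$ is nondegenerate for $S=I$, hence for general $S$. So the last bracket has a single critical point $v$. This determines $t$, and $M'=S^{-1}$. Thus $F$ is homaloidal. Taking a Schur complement shows that the displayed maps are realizations.

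Let $K$ be any realization. The eigenvalues of $K(t,0,M)$ are $t$, repeated $\rho N$ times, and those of $M$, each repeated $N$ times. So $K(1,0,0)$ and the $K(0,0,E_{ii})$ are orthogonal projections that sum to $I$. We use their ranges as blocks.

For $v\neq0$, the matrix $K(0,0,vv^\top)$ is positive semidefinite of rank $N$. Letting $v$ range over the span of $e_i$ and $e_j$ shows that $K(0,0,E_{ij}+E_{ji})$ vanishes outside the blocks $(i,j)$ and $(j,i)$, and that its block $U_{ij}$ is orthogonal. Choose bases such that $U_{1j}=I$ for all $j$. Then $v=e_1+e_i+e_j$ gives $U_{ij}=I$. Hence $K(t,0,M)=tI\oplus(M\otimes I_N)$.

The set $\{t>0,\ M\succ Q(y)/t\}$ is connected, contains $e$ and avoids $V(F)$. So $K$ is positive definite on it. For fixed $y$, this set contains points with any given $t>0$, and points with any given $M\succ0$. Therefore both diagonal blocks of $K(0,y,0)$ are positive semidefinite. They are linear in $y$, so they vanish. Let $B(y)$ be the off-diagonal block. At $t=1$ and $M=Q(y)+\lambda I$, the identity $\det K=F^N$ reads
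\[
\det\bigl(\lambda I+Q(y)\otimes I_N-B(y)^\top B(y)\bigr)=\lambda^{qN}.
\]
A nilpotent real symmetric matrix is zero, so $B^\top B=Q\otimes I_N$. Finally, the orthogonal matrices that commute with all $K(t,0,M)$ are those of the form $O_1\oplus(I_q\otimes O_2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:statistical}}

We choose $Q$ so that the Gram matrices of its factorizations are indexed by tuples $T$. As in Thorpe's treatment of curvature operators \cite{Tho}, two such Gram matrices differ by an alternating $4$-form.

\emph{Step 1: preparing $\mathcal A$.}
Replacing each $A_i$ by $I_p\otimes A_i$ does not change $R_N(\mathcal A)$. Afterwards the following holds:
\begin{itemize}
\item[$(*)$] if a real matrix $C$ satisfies $v^\top Cw=0$ whenever $v^\top A_iw=0$ for $i=1,\dots,n$, then $C\in\operatorname{Span}(A_1,\dots,A_n)$.
\end{itemize}
Indeed, vectors $v,w$ supported in different copies of $\RR^p$ show that $C$ is block diagonal. Vectors $(v,v)$ and $(w,-w)$ supported in two copies show that all its blocks agree. Every $p\times p$ matrix is a sum of $p$ matrices of rank at most one. So the common block is orthogonal to every matrix that is orthogonal to the original $A_1,\dots,A_n$, which proves $(*)$.

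We keep writing $p$ for the size of the new matrices. We also choose $A_0\in\mathcal A$ with $\tr(A_0A_i)=0$ for $i\ge1$, which only translates $R_N(\mathcal A)$. Put $\Gamma=(\tr(A_iA_j))_{i,j\ge1}$ and $c=p-\tr(A_0^2)$.

\emph{Step 2: the map $Q$.}
Let $q=2p+2$ and $\rho=2p+n$. Write vectors of $\RR^q=\RR^2\oplus\RR^p\oplus\RR^p$ as $y=(y_1,y_2,y',y'')$. The following expressions in $y\wedge w$ define linearly independent linear forms on $\bigwedge^2\RR^q$:
\begin{align*}
\alpha_k&=y_kw'-w_ky'\in\RR^p, & \beta_k&=y_kw''-w_ky''\in\RR^p &&(k=1,2),\\
\delta&=y_1w_2-y_2w_1, & \sigma_i&=y'^\top A_iw''-w'^\top A_iy'' &&(i=1,\dots,n).
\end{align*}
Define quadratic forms on $\bigwedge^2\RR^q$ by
\begin{align*}
G_0&=\sum_{k=1}^2\bigl(|\alpha_k|^2+|\beta_k|^2\bigr)+2\alpha_1^\top A_0\beta_2-2\alpha_2^\top A_0\beta_1+c\,\delta^2+\sigma^\top\Gamma^{-1}\sigma,\\
\omega_i&=2\bigl(\alpha_1^\top A_i\beta_2-\alpha_2^\top A_i\beta_1-\delta\sigma_i\bigr).
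\end{align*}
We use the same letters for the associated bilinear forms. Expanding shows that $\omega_i(y\wedge w)=0$ for all $y,w$. Define $Q$ by $w^\top Q(y)w=G_0(y\wedge w)$.

For $T\in\Sym(\RR^N)^n$, consider the form $G_T=G_0\otimes I_N+\sum_i\omega_i\otimes T_i$ on $\bigwedge^2\RR^q\otimes\RR^N$. In the variables $(\alpha_1,\beta_2)$, $(\alpha_2,\beta_1)$ and $(\sigma,\delta)$, it is the direct sum of
\[
\begin{pmatrix}I&A(T)\\A(T)&I\end{pmatrix},\qquad
\begin{pmatrix}I&-A(T)\\-A(T)&I\end{pmatrix},\qquad
\begin{pmatrix}\Gamma^{-1}\otimes I_N&-T\\-T^\top&cI_N\end{pmatrix},
\]
where $T$ is written as a block column. The three upper left blocks are positive definite, of total size $\rho N$. Their Schur complements are $I-A(T)^2$, twice, and $cI_N-\sum_{i,j}\Gamma_{ij}T_iT_j$. The last matrix is the partial trace of $I-A(T)^2$ over $\RR^p$. Therefore
\begin{equation}\label{eq:rank}
G_T\succeq0\ \text{ and }\ \rank G_T\le\rho N
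\quad\Longleftrightarrow\quad A(T)^2=I .
\end{equation}

By hypothesis there is a scalar tuple $T$ with $I-A(T)^2\succeq0$, and then $G_T\succeq0$. Factoring $G_T$ gives $Q(y)=B_0(y)^\top B_0(y)$ for a linear $B_0$ with at least $\rho$ rows. In particular $Q(y)\succeq 0$. We have $Q(y)y=0$, so $\rank Q(y)\le2p+1\le\rho$. Also $Q(y)\neq0$ for $y\ne0$: test with $w=(0,0,w',0)$ if $(y_1,y_2)\ne0$, and with $w=(1,0,0,0)$ otherwise.

Thus Lemma~\ref{lem:normal} applies to the form $F$ in \eqref{eq:siegel}. This form is hyperbolic with respect to $e$, since it divides the determinant of the block matrix built from $B_0$ as in that lemma.

\emph{Step 3: the factorizations of $Q$.}
Let $B$ be linear with $B^\top B=Q\otimes I_N$. From $Q(y)y=0$ we get $B(y)(y\otimes h)=0$ for all $h\in\RR^N$. Hence
\[
B(y)(w\otimes h)=\hat B\bigl((y\wedge w)\otimes h\bigr)
\]
for a linear map $\hat B:\bigwedge^2\RR^q\otimes\RR^N\to\RR^{\rho N}$. We claim that the Gram form $G$ of $\hat B$ equals $G_T$ for a unique $T$.

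View $E=G-G_0\otimes I_N$ as a bilinear form on $\bigwedge^2\RR^q$ with values in $N\times N$ matrices. It satisfies $E(y\wedge w,y\wedge\tilde w)=0$. So $E(y\wedge w,\tilde y\wedge\tilde w)$ is alternating in all four vectors. Exchanging the two pairs is an even permutation and transposes the value. Hence the values of $E$ are symmetric matrices.

Suppose that $y,w\in0\oplus\RR^p\oplus\RR^p$ and that all $\sigma_i(y\wedge w)$ vanish. Then $G_0(y\wedge w,\cdot)=0$. In particular $w^\top Q(y)w=0$, so $\hat B$ vanishes on $(y\wedge w)\otimes\RR^N$. It follows that $E(y\wedge w,\cdot)=0$. This applies when $y$ and $w$ lie in the same summand $\RR^p$. So the $4$-form $E$ is determined by the values $E(e_1\wedge e_2,\,y'\wedge w'')$, with $y'$ and $w''$ in the two different summands. It also applies to $y'$ and $w''$ whenever $y'^\top A_iw''=0$ for all $i\geq 1$. By $(*)$, used on each matrix entry, there are unique symmetric matrices $T_i$ with
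\[
E(e_1\wedge e_2,\,y'\wedge w'')=-\sum_i(y'^\top A_iw'')\,T_i .
\]
The $4$-form $\sum_i\omega_i\otimes T_i$ has the same values there, and it also vanishes when two arguments lie in the same summand $\RR^p$. This proves the claim.

Conversely, if the Gram form of a linear map $\hat B$ is $G_T$, then $B^\top B=Q\otimes I_N$, because $\omega_i(y\wedge w,y\wedge\tilde w)=0$. By \eqref{eq:rank}, such a map into $\RR^{\rho N}$ exists exactly when $T\in R_N(\mathcal A)$. It is unique up to the factor $O_1$ in Lemma~\ref{lem:normal}, and the factor $O_2$ conjugates $T$. This gives the bijection. Both spaces in the theorem are Hausdorff and are continuous images, with the same fibers, of the compact set of all $B$. So the bijection is a homeomorphism. \qed

\subsection{Consequences}

\begin{corollary}\label{cor:statistical}
\hfill
\begin{enumerate}
\item[(a)] Let $Y$ be a real projective algebraic set with at least two points. There is a homaloidal form whose realizations of multiplicity one, up to equivalence, form a space homeomorphic to $Y$.
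\item[(b)] Let the input be a rational point $e$ and a homaloidal form with rational coefficients that is hyperbolic with respect to $e$. No algorithm decides whether the form has a realization of some multiplicity.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) After a Veronese embedding, $Y\subseteq\PP^{p-1}(\RR)$ is cut out by quadrics $v^\top P_cv$. Let $\mathcal A$ be given by $\tr A=p-2$ and $\tr(P_c(I-A))=0$ for all $c$. The involutions in $\mathcal A$ are the reflections $I-2vv^\top/|v|^2$ with $[v]\in Y$. So $R_1(\mathcal A)\cong Y$, and $O(1)$ acts trivially.

(b) Consider a finite system of equations $\prod_{j\in J_c}X_j=\pm I$. An \emph{operator solution} consists of Hermitian involutions $X_j$ of a common finite size that satisfy the equations and commute within each set $J_c$. The existence of an operator solution is undecidable, by Slofstra \cite[Corollary 1.4]{Slo} and the characterization of Cleve and Mittal \cite{CM}. By doubling the size, we may take the $X_j$ to be real symmetric.

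For each equation $c$ and each sign vector $\epsilon\in\{\pm1\}^{J_c}$ that solves it, introduce an unknown symmetric involution $Y_{c,\epsilon}$. Put $\Pi_{c,\epsilon}=(I+Y_{c,\epsilon})/2$ and impose
\[
\sum_\epsilon\Pi_{c,\epsilon}=I,\qquad\sum_\epsilon\epsilon_j\Pi_{c,\epsilon}=X_j\quad(j\in J_c).
\]
Orthogonal projections that sum to $I$ have mutually orthogonal ranges. So these relations say that the $X_j$ form an operator solution, with joint eigenprojections $\Pi_{c,\epsilon}$.

Let $\mathcal A$ be the affine space of diagonal matrices whose entries $X_j$ and $Y_{c,\epsilon}$ satisfy the relations as scalars. An operator solution exists if and only if some $R_N(\mathcal A)$ is nonempty. In that case, taking upper left entries gives a matrix in $\mathcal A$ with entries in $[-1,1]$. Linear programming decides whether $\mathcal A$ contains such a matrix, and the question is trivial if $\mathcal A$ is a point. In all remaining cases, Theorem~\ref{thm:statistical} produces a form that has a realization if and only if there is an operator solution.
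\end{proof}

\begin{remark}
Our results exclude any parametrization that is computable from $F$ and displays the dimensions of the solutions. They also exclude an effective test for whether a solution is statistical. They do not exclude a structure theory for models given inside a fixed positive definite cone, and they do not classify homaloidal polynomials. We also leave open whether the existence of a nontrivial \emph{complex} solution is decidable. By Theorem~\ref{thm:universal}, an algorithm for that question would solve Hilbert's tenth problem over $\CC(x)$ with coefficients in $\ZZ[x]$, which to our knowledge is open.
\end{remark}

\begin{thebibliography}{AGKMS}

\bibitem[AGKMS]{AGKMS} C.~Am\'endola, L.~Gustafsson, K.~Kohn, O.~Marigliano and A.~Seigal, \emph{Differential equations for Gaussian statistical models with rational maximum likelihood estimator}, arXiv:2304.12054.

\bibitem[CFFL]{CFFL} S.~Chen, R.~Feng, G.~Fu and Z.~Li, \emph{On the structure of compatible rational functions}, Proc.\ ISSAC 2011, arXiv:1301.5046.

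\bibitem[CM]{CM} R.~Cleve and R.~Mittal, \emph{Characterization of binary constraint system games}, Proc.\ ICALP 2014.

\bibitem[CMS]{CMS} S.~Cox, P.~Misra and P.~Semnani, \emph{Homaloidal polynomials and Gaussian models of maximum likelihood degree one}, arXiv:2402.06090.

\bibitem[CRS]{CRS} C.~Ciliberto, F.~Russo and A.~Simis, \emph{Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian}, Adv.\ Math.\ 218 (2008).

\bibitem[Den]{Den} J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans.\ Amer.\ Math.\ Soc.\ 242 (1978), 391--399.

\bibitem[DMS]{DMS} E.~Duarte, O.~Marigliano and B.~Sturmfels, \emph{Discrete statistical models with rational maximum likelihood estimator}, Bernoulli 27 (2021).

\bibitem[Dol]{Dol} I.~Dolgachev, \emph{Polar Cremona transformations}, Michigan Math.\ J.\ 48 (2000).

\bibitem[DP]{DP} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann.\ of Math.\ 158 (2003).

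\bibitem[DRGS]{DRGS} S.~Di Rocco, L.~Gustafsson and L.~Schaffler, \emph{Gaussian likelihood geometry of projective varieties}, arXiv:2208.12560.

\bibitem[EKP]{EKP} P.~Etingof, D.~Kazhdan and A.~Polishchuk, \emph{When is the Fourier transform of an elementary function elementary?}, Selecta Math.\ 8 (2002).

\bibitem[FP]{FP} T.~Fassarella and J.~V.~Pereira, \emph{On the degree of polar transformations. An approach through logarithmic foliations}, arXiv:0705.1867.

\bibitem[Gus]{Gus} L.~Gustafsson, \emph{The $F$-adjoined Gauss map and Gaussian likelihood geometry}, preprint, 2023.

\bibitem[Huh]{Huh} J.~Huh, \emph{Varieties with maximum likelihood degree one}, J.\ Algebr.\ Stat.\ 5 (2014).

\bibitem[Ish]{Ishi} H.~Ishi, \emph{Explicit formula of Koszul--Vinberg characteristic functions for a wide class of regular convex cones}, Entropy 18 (2016).

\bibitem[Kap]{Kap} M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math.\ Ann.\ 290 (1991).

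\bibitem[KR]{KR} K.~H.~Kim and F.~W.~Roush, \emph{Diophantine undecidability of $\CC(t_1,t_2)$}, J.\ Algebra 150 (1992), 35--44.

\bibitem[NT]{NT} T.~Netzer and A.~Thom, \emph{Hyperbolic polynomials and generalized Clifford algebras}, Discrete Comput.\ Geom.\ 51 (2014).

\bibitem[Sat]{Sato} M.~Sato, \emph{Theory of prehomogeneous vector spaces (algebraic part)}, notes by T.~Shintani, translated by M.~Muro, Nagoya Math.\ J.\ 120 (1990).

\bibitem[Slo]{Slo} W.~Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math.\ Pi 7 (2019), arXiv:1703.08618.

\bibitem[SU]{SU} B.~Sturmfels and C.~Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann.\ Inst.\ Statist.\ Math.\ 62 (2010).

\bibitem[Tho]{Tho} J.~A.~Thorpe, \emph{The zeros of nonnegative curvature operators}, J.\ Differential Geom.\ 5 (1971).

\bibitem[Val]{Val} L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc.\ STOC 1979.

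\end{thebibliography}

\end{document}
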